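\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\dmin}{d^{\min}}
\newcommand{\Dmin}{\Delta^{\min}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}

\title{The Chen--Lih--Wu theorem in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The directed Hajnal--Szemer\'edi theorem gives an equitable acyclic
$k$-coloring of every digraph with maximum total degree at most $2k-1$, or
with maximum outdegree at most $k-1$. We determine what happens when these
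bounds are raised to $2k$ and $k$. For every $k\ge2$, a connected digraph
with maximum total degree at most $2k$ has an equitable acyclic $k$-coloring
unless it is a bidirected $K_{k+1}$, a bidirected odd cycle with $k=2$, or a
bidirected $K_{k,k}$ with $k$ odd.

For $k\ne3$ we characterize all the exceptions, connected or not, under
either degree condition: a digraph has an equitable acyclic $k$-coloring if
and only if the graph formed by its digons has an equitable $k$-coloring.
This equivalence is false for $k=3$. The proofs use minimum feedback arc sets
and the recent proof of the Chen--Lih--Wu conjecture.
\end{abstract}

\noindent\textbf{Keywords:} Digraphs; equitable coloring; Brooks' theorem;
feedback arc sets.

\noindent\textbf{Mathematics Subject Classifications:} 05C15; 05C20; 05C70.

\section{Introduction}

All digraphs are finite and have no loops or parallel arcs. They may contain
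\emph{digons}, that is, pairs of opposite arcs $uv$ and $vu$. A $k$-coloring
is a partition of the vertex set into $k$ possibly empty classes, and it is
\emph{equitable} if any two classes differ in size by at most one. Colorings
of graphs are always proper. A coloring of a digraph is \emph{acyclic} if no
class contains a directed cycle.

Hajnal and Szemer\'edi~\cite{HS} proved that every graph with maximum degree
at most $k-1$ has an equitable $k$-coloring. Chen, Lih and Wu~\cite{CLW}
conjectured a common strengthening of this result and Brooks'
theorem~\cite{Brooks}. Call a graph \emph{$k$-exceptional} if it is $K_{k+1}$,
or $k=2$ and it is an odd cycle, or $k$ is odd and it is $K_{k,k}$. The
conjecture was verified for $k\le4$ in~\cite{CLW,KKfour}, and a proof for all
$k$ appears in the recent preprint~\cite{CLWproof}.

\begin{theorem}[\cite{CLWproof}]\label{thm:clw}
Let $k\ge2$ and let $G$ be a graph with $\Delta(G)\le k$. If no component of
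$G$ is $k$-exceptional, then $G$ has an equitable $k$-coloring.
\end{theorem}

The theorem is usually stated for connected graphs. The form above follows by
adding one component at a time, matching its larger classes with the currently
smaller ones.

A graph with a $K_{k,k}$ component may still have an equitable coloring.
Kierstead and Kostochka~\cite{KKnearly} proved that the Chen--Lih--Wu
conjecture is equivalent to an exact description of when this happens. We need
the following case. Here $C_5[K_2]$ is the $5$-regular graph obtained from
$C_5$ by replacing each vertex with two adjacent twins.

\begin{theorem}[Kierstead and Kostochka~\cite{KKnearly}, with
Theorem~\ref{thm:clw}]\label{thm:kk}
Let $k\ge5$ be odd, and let $G$ be a graph with $\Delta(G)\le k$ and no
$K_{k+1}$. Then $G$ has no equitable $k$-coloring if and only if $V(G)$ has a
partition in which one part induces $K_{k,k}$ and every other part induces
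$K_k$ or, when $k=5$, $C_5[K_2]$.
\end{theorem}

Both classical theorems extend to digraphs. Write $d^+(v)$ and $d^-(v)$ for
the outdegree and indegree of $v$, write $\Delta^+(D)$ and $\Delta^-(D)$ for
their maxima, and let $\Delta(D)$ be the maximum of $d^+(v)+d^-(v)$.

\begin{theorem}[Czygrinow, DeBiasio, Kierstead and Molla~\cite{CDKM}]
\label{thm:cdkm}
If $\Delta(D)\le2k-1$ or $\Delta^+(D)\le k-1$, then $D$ has an equitable
acyclic $k$-coloring.
\end{theorem}

The directed Brooks' theorem of Mohar~\cite{Mohar} (see also~\cite{AA})
describes the obstructions to an ordinary acyclic $k$-coloring at the next
degree. The directed counterpart of the Chen--Lih--Wu conjecture is therefore
the following.

\begin{problem}\label{prob}
Which digraphs with $\Delta(D)\le2k$, or with $\Delta^+(D)\le k$, have an
equitable acyclic $k$-coloring?
\end{problem}

The closest earlier work is that of Chang, DeBiasio, Kierstead, Wei and
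Yan~\cite{CDKWY}. They derived Theorem~\ref{thm:cdkm} from the graph case using
a degree bound of Aboulker, Oijid, Petit, Rocton and Simon~\cite{AOPRS}.
Assuming the Chen--Lih--Wu conjecture, they also showed that every digraph in
Problem~\ref{prob} \emph{without digons} has the required coloring. All the
exceptions thus involve digons, and these are the digraphs we have to
understand.

Our results hold under slightly weaker degree conditions. Call $D$
\emph{$k$-bounded} if it satisfies at least one of the following.
\begin{enumerate}[label=\textup{(D\arabic*)},itemsep=0.1em]
\item\label{D1} $d^+(v)\,d^-(v)\le k^2$ for every vertex $v$.
\item\label{D2} $\Delta^+(D)\le k$.
\item\label{D3} $\Delta^-(D)\le k$.
\end{enumerate}
Note that $\Delta(D)\le2k$ implies \ref{D1}. The \emph{digon graph} $S(D)$ has
vertex set $V(D)$ and one edge for each digon of $D$. A digraph is
\emph{bidirected} if each of its arcs lies in a digon.

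\begin{theorem}\label{thm:main}
Let $k\ge2$ and let $D$ be a $k$-bounded digraph. If no component of $S(D)$ is
$k$-exceptional, then $D$ has an equitable acyclic $k$-coloring. In
particular, a connected digraph satisfying \ref{D1} has such a coloring if and
only if it is not a bidirected $k$-exceptional graph.
\end{theorem}

Every acyclic coloring of $D$ is a proper coloring of $S(D)$. Our second main
result shows that, apart from one value of $k$, the digons are the only source
of obstructions.

\begin{theorem}\label{thm:digon}
Let $k\ge2$ with $k\ne3$, and let $D$ be a $k$-bounded digraph. Then $D$ has an
equitable acyclic $k$-coloring if and only if $S(D)$ has an equitable
$k$-coloring.
\end{theorem}

Together with Theorems~\ref{thm:clw} and~\ref{thm:kk}, this answers
Problem~\ref{prob} explicitly for $k\ne3$. For instance, when $k\ge6$ the
coloring fails to exist precisely if $D$ contains a bidirected $K_{k+1}$, or
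$k$ is odd and $V(D)$ can be partitioned into one bidirected $K_{k,k}$ and
bidirected copies of $K_k$. Theorem~\ref{thm:digon} is false for $k=3$; see
Section~\ref{sec:conclusion}. For that value, we do not classify the digraphs
that contain a bidirected $K_{3,3}$ together with further vertices.

Theorem~\ref{thm:digon} also has a factor form. Let $T_r$ be the transitive
tournament on $r$ vertices. A \emph{$T_r$-factor} is a family of disjoint
copies of $T_r$ covering all vertices. A set of $r$ vertices spans a $T_r$ in
$D$ exactly when it is acyclic in the complement $\bar D$, and $S(\bar D)$ is
the complement of the underlying graph of $D$. Applying
Theorem~\ref{thm:digon} to $\bar D$ gives the following.

\begin{corollary}
Let $n=rk$, where $k\ge2$ and $k\ne3$. Let $D$ be an $n$-vertex digraph with
minimum total degree at least $2(1-\frac1r)n-2$, or with minimum outdegree at
least $(1-\frac1r)n-1$. Then $D$ has a $T_r$-factor if and only if its
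underlying graph has a $K_r$-factor.
\end{corollary}

\subsection{Notation}

We write $uv$ for the arc from $u$ to $v$, and $N^+(v)$ and $N^-(v)$ for the
out- and in-neighborhoods of $v$. An arc is \emph{light} if it lies in no
digon. A vertex set is \emph{acyclic} if it contains no directed cycle. Set
$\dmin(v)=\min\{d^+(v),d^-(v)\}$ and $\Dmin(D)=\max_v\dmin(v)$.

A \emph{feedback arc set} is a set $F$ of arcs meeting every directed cycle.
Let $G_F$ be the graph on $V(D)$ obtained by forgetting the directions of the
arcs in $F$. An independent set of $G_F$ spans no arc of $F$, so every
coloring of $G_F$ is an acyclic coloring of $D$.

Reversing all arcs preserves acyclic sets and $S(D)$, and it interchanges
\ref{D2} and \ref{D3}. In Sections~\ref{sec:reduction} and~\ref{sec:cliques}
we may therefore assume that $D$ satisfies \ref{D1} or \ref{D2}. In both
cases,
\begin{equation}\label{eq:bounded}
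\dmin(v)\le k,\qquad\text{and}\qquad \dmin(v)=k\ \text{ implies }\ d^+(v)=k.
\end{equation}

\section{Reduction to the digon graph}\label{sec:reduction}

\subsection{Minimum feedback arc sets and tight components}

We first recall the degree bound of~\cite{AOPRS}, in the formulation
of~\cite{CDKWY}. Let $F$ be a feedback arc set of minimum size. Order $V(D)$
so that all arcs of $D-F$ point forward. By minimality, all arcs of $F$ point
backward. Hence $F$ contains no directed cycle, and it contains exactly one
arc of each digon. In particular, $S(D)\subseteq G_F$, and $d_{G_F}(v)$ is the
number of arcs of $F$ at $v$.

For a vertex $v$, form $F_v^+$ from $F$ by deleting all arcs at $v$ and then
adding all arcs of $D$ that leave $v$. Define $F_v^-$ in the same way with the
arcs that enter $v$. Both are feedback arc sets, since a directed cycle
through $v$ both enters and leaves it. Comparing sizes gives
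\begin{equation}\label{eq:degree}
d_{G_F}(v)\le\dmin(v)\le k\qquad\text{for every }v\in V(D).
\end{equation}

Call a component of $G_F$ \emph{tight} if it is $k$-regular and $2$-connected.
Every $k$-exceptional component is tight, and so is a component $C_5[K_2]$
when $k=5$. The first half of the next proof adapts the switching argument
used in~\cite{CDKWY} for oriented graphs. The second half deals with switches
that merely replace one tight component by another.

\begin{lemma}\label{lem:tight}
Let $k\ge2$ and let $D$ satisfy \ref{D1} or \ref{D2}. Then $D$ has a minimum
feedback arc set $F$ such that every tight component of $G_F$ is a component
of $S(D)$. Each such component induces a bidirected subdigraph of $D$, and no
arc of $D$ leaves it.
\end{lemma}

\begin{proof}
Among the minimum feedback arc sets, let $\cM$ consist of those $F$ for which
$G_F$ has the fewest tight components. Call $v$ a \emph{head} of $F$ if some
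light arc of $F$ enters $v$.

Let $F\in\cM$, and suppose that a head $v$ of $F$ lies in a tight component
$C$. We show that
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0.1em]
\item $F_v^+\in\cM$, and $v$ lies in a tight component of $G_{F_v^+}$;
\item all $k$ arcs of $F$ at $v$ are light and enter $v$.
\end{enumerate}
Put $F'=F_v^+$. By \eqref{eq:bounded} and \eqref{eq:degree} we have
$d^+(v)=k=d_{G_F}(v)$, so $F'$ is a minimum feedback arc set. Also
$G_{F'}-v=G_F-v$, and the neighborhood of $v$ in $G_{F'}$ is $N^+(v)$.

Consider a tight component of $G_{F'}$ that avoids $v$. Its vertices already
have degree $k$ in $G_F-v$. By \eqref{eq:degree}, it is therefore a tight
component of $G_F$ other than $C$. Since $G_{F'}$ has at least as many tight
components as $G_F$, statement (i) follows.

Now take a light arc $uv\in F$. Then $u\notin N^+(v)$, so $u$ has degree $k-1$
in $G_{F'}$. By (i), the vertices $u$ and $v$ lie in different components of
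$G_{F'}$. The graph $C-v$ is connected and contains $u$, so $v$ has no
out-neighbor in $C$. This proves (ii).

Choose $F\in\cM$ with the fewest heads, and suppose that some head $v$ lies in
a tight component. By (ii), $v$ lies in no digon, so all arcs leaving $v$ are
light. By (i), each $w\in N^+(v)$ is then a head of $F_v^+\in\cM$ lying in a
tight component. Apply (ii) to $F_v^+$ and $w$. It shows that $k\ge2$ light
arcs of $F_v^+$ enter $w$. One of them does not start at $v$, so $w$ was
already a head of $F$. Thus every head of $F_v^+$ is a head of $F$, while $v$
is not a head of $F_v^+$. This contradicts the choice of $F$.

Hence every edge of a tight component $C$ comes from a digon. Since
$S(D)\subseteq G_F$, the graph $C$ is a component of $S(D)$. Each vertex of
$C$ lies in $k$ digons of $C$, and by \eqref{eq:bounded} it has no other
outgoing arc.
\end{proof}

\subsection{Proof of the first main theorem}

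\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $F$ from Lemma~\ref{lem:tight}. By \eqref{eq:degree} we have
$\Delta(G_F)\le k$. A $k$-exceptional component of $G_F$ would be a component
of $S(D)$, so there is none. Theorem~\ref{thm:clw} gives an equitable
$k$-coloring of $G_F$, and this is an equitable acyclic $k$-coloring of $D$.

For the last assertion, suppose that $D$ is connected and satisfies \ref{D1},
and that $S(D)$ has a $k$-exceptional component $C$. Every vertex of $C$ has
indegree and outdegree at least $k$, so both equal $k$. Hence $D$ is the
bidirected graph $C$. Conversely, $K_{k+1}$ has no $k$-coloring and an odd
cycle has no $2$-coloring. An equitable $k$-coloring of $K_{k,k}$ would split
each side into pairs, which is impossible for odd $k$.
\end{proof}

\section{Cliques containing light arcs}\label{sec:cliques}

Lemma~\ref{lem:tight} controls the regular parts of the partition in
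Theorem~\ref{thm:kk}, but says nothing about its copies of $K_k$. We will show
that a light arc in one of these cliques allows one color class to gain a
vertex. This is exactly the imbalance needed to compensate for $K_{k,k}$. We
use a standard consequence of Hall's theorem.

\begin{lemma}\label{lem:hall}
Let $L_1,\dots,L_t$ be disjoint nonempty vertex sets in a graph, at most one of
which is a singleton. If the edges joining different sets form a matching,
then some independent set consists of exactly one vertex from each $L_i$.
\end{lemma}

\begin{proof}
Partition $L_1\cup\dots\cup L_t$ into blocks, taking the matching edges as
blocks of size two and the remaining vertices as blocks of size one. Any $j$
of the sets contain at least $2j-1$ vertices, so they meet at least $j$
blocks. By Hall's theorem we can choose one vertex from each $L_i$ with no two
in the same block. These vertices are independent.
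\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:digon}]
One implication was noted in the introduction. For the other, suppose that
$S(D)$ has an equitable $k$-coloring but $D$ has no equitable acyclic
$k$-coloring. Then $S(D)$ contains no $K_{k+1}$, and no odd cycle if $k=2$. By
Theorem~\ref{thm:main}, $k$ is odd, and so $k\ge5$.

Take $F$ from Lemma~\ref{lem:tight} and put $G=G_F$. This graph has maximum
degree at most $k$, no $K_{k+1}$, and no equitable $k$-coloring. Fix a
partition of $V(G)$ as in Theorem~\ref{thm:kk}. Let $\cC$ be the family of
parts inducing $K_k$, and let $U$ be the union of the other parts. The parts
in $U$ are tight components, so they are bidirected and no arc leaves any of
them.

If every member of $\cC$ were a clique of $S(D)$, then Theorem~\ref{thm:kk}
would show that $S(D)$ has no equitable $k$-coloring. Hence some member of
$\cC$ contains a light arc. We record three further facts.
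\begin{enumerate}[label=\textup{(\alph*)},itemsep=0.1em]
\item\label{fa} The edges of $G$ joining different members of $\cC$ form a
matching, since $\Delta(G)\le k$.\item\label{fb} Any two vertices of $C\in\cC$ are joined by a digon or by a
light arc of $F$. In particular, the light arcs inside $C$ contain no directed
cycle.
\item\label{fc} Every vertex $x\notin U$ has $\dmin(x)\ge k-1$, by
\eqref{eq:degree}.
\end{enumerate}

A \emph{seed} is an acyclic set $Q\subseteq V(D)\setminus U$ that meets one
member of $\cC$ in exactly two vertices and every other member in at most one.
For $\sigma\in\{+,-\}$, let $Z^\sigma(Q)$ consist of the vertices of
$\bigcup_{x\in Q}N^\sigma(x)$ that lie in members of $\cC$ disjoint from $Q$.

\begin{claim}\label{cl:seed}
For every seed $Q$ and each $\sigma\in\{+,-\}$, the set $Z^\sigma(Q)$ contains
a member of $\cC$ or has at least $2k-2$ vertices. In particular,
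$|Z^\sigma(Q)|\ge k$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose not. Consider the sets $C\setminus Z^\sigma(Q)$, where $C\in\cC$ is
disjoint from $Q$. They are nonempty, and at most one is a singleton. By
\ref{fa} and Lemma~\ref{lem:hall}, they have a transversal $I$ that is
independent in $G$. Both $Q$ and $I$ are acyclic, and all arcs between them go
in the same direction. Thus $W=Q\cup I$ is acyclic. Writing $m=|\cC|$, we have
$|W|=m+1$.

The graph $G-U-W$ has maximum degree at most $k-1$, because $W$ meets every
member of $\cC$. By \ref{fa}, each of its triangles lies in a single member of
$\cC$, so it contains no $K_k$. Brooks' theorem gives it a $(k-1)$-coloring.
Its vertex set is partitioned into $m-1$ cliques of order $k-1$ and one of
order $k-2$. Adding $W$ as a further class therefore gives an acyclic
$k$-coloring of $D-U$ with class sizes
\[
m+1,\ m,\ \dots,\ m,\ m-1.
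\]
Since $k$ is odd, $K_{k,k}$ has a $k$-coloring with class sizes
$1,2,\dots,2,3$. Each copy of $C_5[K_2]$ has a $5$-coloring with all classes of
size two. Use these colorings on the parts in $U$. No arc leaves any of these
parts, so the resulting coloring of $D$ is acyclic. All its classes have the
same size, a contradiction.
\end{proof}

Call a vertex $x\in C\in\cC$ \emph{full} if $C\setminus\{x\}\subseteq N^+(x)$.
By \ref{fb}, this means that no light arc inside $C$ enters $x$.

Let $C\in\cC$ contain a light arc. Order $C$ so that its light arcs point
forward, and let $u$ be the first vertex that is not full. Let $R$ be the set
of vertices $v\in C$ for which $vu$ is a light arc. Then $R$ is nonempty and
all its vertices are full. For $v\in R$ we have
\begin{equation}\label{eq:outside}
|N^+(v)\setminus C|=d^+(v)-k+1,\qquad
|N^+(u)\setminus C|=d^+(u)-k+1+|R|.
\end{equation}
The set $\{u,v\}$ is a seed. Hence Claim~\ref{cl:seed} and \eqref{eq:outside}
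show that
\begin{equation}\label{eq:R}
\text{if }d^+(u),d^+(v)\le k,\text{ then }\quad
k\le|Z^+(\{u,v\})|\le|R|+2.
\end{equation}

\medskip
\noindent\textbf{Case 1: $D$ satisfies \ref{D2}.}
By \eqref{eq:R}, every member of $\cC$ containing a light arc has at least
$k-2\ge3$ full vertices. In the other members, all vertices are full.

Fix $C$, $u$, $R$ and $v\in R$ as above. Since
$|Z^+(\{u,v\})|\le|R|+2\le k+1<2k-2$, Claim~\ref{cl:seed} gives $C'\in\cC$
with $C'\subseteq Z^+(\{u,v\})$. The vertex $v$ has at most one out-neighbor
outside $C$, so $u$ has at least $k-1$ out-neighbors in $C'$. By \ref{fa}, at
most one of them forms a digon with $u$. Thus $u$ has at most two in-neighbors
in $C'$, and we may choose a full vertex $z\in C'$ with $zu\notin E(D)$.

The vertex $z$ has at most one out-neighbor outside $C'$. As $|R|\ge3$, there
is $v'\in R$ with $zv'\notin E(D)$. Every arc inside $Q=\{v',u,z\}$ points
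forward in the order $v',u,z$, so $Q$ is a seed. Each vertex of $Q$ has at
least $k-1$ out-neighbors in $C\cup C'$. Therefore $|Z^+(Q)|\le3<k$, contrary
to Claim~\ref{cl:seed}.

\medskip
\noindent\textbf{Case 2: $D$ satisfies \ref{D1}.}
Both $(k-1)(k+2)$ and $k(k+1)$ exceed $k^2$, so \ref{fc} gives
\begin{equation}\label{eq:total}
d^+(x)+d^-(x)\le2k\qquad\text{for every }x\notin U.
\end{equation}

\begin{claim}\label{cl:tail}
If $xy$ is a light arc inside some $C\in\cC$, then $d^+(x)\le k$.
\end{claim}

\begin{proof}[Proof of the claim]
Otherwise \eqref{eq:total} and \eqref{eq:degree} give $d^-(x)=k-1=d_G(x)$, so
$F_x^-$ is a minimum feedback arc set. Let $G'$ be its graph. Then
$\Delta(G')\le k$, $G'-x=G-x$ and $d_{G'}(x)=k-1$. Hence $G'$ contains no
$K_{k+1}$. It has no equitable $k$-coloring either, by our assumption on $D$.
By Theorem~\ref{thm:kk}, every vertex of $G'$ with degree less than $k$ lies
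in a copy of $K_k$.

Since $xy$ is light, $x$ and $y$ are not adjacent in $G'$. The neighbors of
$y$ in $G'$ are the $k-2$ vertices of $C\setminus\{x,y\}$ and at most one
vertex $w\notin C$. So $w$ must exist, and it must be adjacent to every vertex
of $C\setminus\{x\}$. These edges also belong to $G$, contradicting \ref{fa}.
\end{proof}

Again fix $C$, $u$, $R$ and $v\in R$. For $x\in C$, let $j_x$ be the number of
light arcs inside $C$ incident with $x$. Then $x$ is incident with
$2(k-1)-j_x$ arcs inside $C$. By \eqref{eq:total}, it is incident with at most
$j_x+2$ other arcs.

Suppose that no light arc inside $C$ leaves $u$. Then $j_u=|R|$. Also
$j_v\le k-|R|$, because the vertices of $R$ are full and hence pairwise joined
by digons. Consequently
\[
|Z^+(\{u,v\})|+|Z^-(\{u,v\})|\le j_u+j_v+4\le k+4<2k,
\]
contrary to Claim~\ref{cl:seed}. Thus some light arc inside $C$ leaves $u$.
Claim~\ref{cl:tail} now gives $d^+(u),d^+(v)\le k$, and so $|R|\ge k-2$ by
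\eqref{eq:R}.

We have shown that, in the digraph formed by the light arcs inside $C$, at
least $k-2$ vertices have positive outdegree and indegree zero. Reversing all
arcs of $D$ and $F$ preserves \ref{D1}, the graph $G$, the conclusion of
Lemma~\ref{lem:tight} and our assumption on colorings. The same argument
therefore gives at least $k-2$ vertices of $C$ with positive indegree and
outdegree zero in that digraph. The two sets are disjoint, so
$2(k-2)\le|C|=k$. This contradicts $k\ge5$.
\end{proof}

\section{Digraphs with $\Dmin(D)\le k$}

The hypothesis of Theorem~\ref{thm:cdkm} can be weakened to
$\Dmin(D)\le k-1$~\cite{CDKWY}. In contrast, Theorems~\ref{thm:main}
and~\ref{thm:digon} fail under the hypothesis $\Dmin(D)\le k$. Take a
bidirected clique $K$ of order $k$, a vertex $y$, and a set $Z$ of $2k$
further vertices. Add all arcs from $K$ to $y$, from $y$ to $Z$, and from $Z$
to $K$. Then $\Dmin(D)=k$, and $S(D)$ consists of $K_k$ and isolated vertices.
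In any acyclic $k$-coloring, $y$ shares its class with one vertex of $K$, so
that class avoids $Z$. It has size two, although $|V(D)|>3k$.

A transformation of Picasarri-Arrieta~\cite{PA} shows which additional arcs
have to be treated like digons.

\begin{corollary}\label{cor:min}
Let $k\ge2$ with $k\ne3$. Let $(X,Y)$ be a partition of $V(D)$ such that
$d^+(x)\le k$ for $x\in X$ and $d^-(y)\le k$ for $y\in Y$. Form $H$ from
$S(D)$ by joining $x\in X$ to $y\in Y$ whenever $xy\in E(D)$. If $H$ has an
equitable $k$-coloring, then $D$ has an equitable acyclic $k$-coloring.
\end{corollary}

\begin{proof}
Construct $D'$ from $D$ by reversing the arcs inside $Y$, deleting the arcs
from $Y$ to $X$, and then replacing each arc from $X$ to $Y$ with a digon. We
have $\Delta^+(D')\le k$ and $S(D')=H$. By Theorem~\ref{thm:digon}, $D'$ has an
equitable acyclic $k$-coloring. No class contains an arc of $D$ from $X$ to
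$Y$. A monochromatic directed cycle of $D$ would therefore lie in $X$ or in
$Y$, and would give one in $D'$.
\end{proof}

If $D$ has no digons, then $H$ is bipartite and $\Delta(H)\le k$. By
Theorems~\ref{thm:clw} and~\ref{thm:kk}, it has an equitable $k$-coloring
unless $H=K_{k,k}$. In that case any partition of $V(D)$ into pairs is an
equitable acyclic $k$-coloring. Hence, for $k\ge2$ with $k\ne3$, every oriented
graph with $\Dmin(D)\le k$ has such a coloring. For even $k$, this was deduced
from the Chen--Lih--Wu conjecture in~\cite{CDKWY}.

\section{Concluding Remarks}\label{sec:conclusion}

To see that Theorem~\ref{thm:digon} fails for $k=3$, take three disjoint
digons with vertex sets $A_1,A_2,A_3$, and add all arcs from $A_i$ to
$A_{i+1}$, with indices modulo $3$. Any three of these six vertices contain a
digon or form a directed triangle. So every acyclic $3$-coloring of them has
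class sizes $2,2,2$. Let $D$ be the disjoint union of this digraph and a
bidirected $K_{3,3}$. All indegrees and outdegrees of $D$ equal $3$, and $D$
has no equitable acyclic $3$-coloring. However, $S(D)=3K_2\cup K_{3,3}$ has an
equitable $3$-coloring, with class sizes $3,2,1$ on $3K_2$ and $1,2,3$ on
$K_{3,3}$.

\begin{problem}
Characterize the $3$-bounded digraphs that contain a bidirected $K_{3,3}$ and
have no equitable acyclic $3$-coloring.
\end{problem}

The outdegree bound in our theorems is best possible. Join a directed triangle
to a bidirected $K_{k-1}$ by all possible digons, and add $2(k-1)$ isolated
vertices. The digon graph has an equitable $k$-coloring and no $k$-exceptional
component, but the digraph has no acyclic $k$-coloring at all. Its maximum
outdegree is $k+1$ and its maximum total degree is $2k+2$. This leaves one
value of the total degree undecided.

\begin{question}
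Does Theorem~\ref{thm:digon} remain true for digraphs with
$\Delta(D)\le2k+1$ when $k$ is sufficiently large?
\end{question}

\begin{thebibliography}{99}

\bibitem{AA}
P.~Aboulker and G.~Aubian, Four proofs of the directed Brooks' theorem,
\emph{Discrete Math.} \textbf{346} (2023), 113193.

\bibitem{AOPRS}
P.~Aboulker, N.~Oijid, R.~Petit, M.~Rocton and C.-L.~Simon, Computing the
degreewidth of a digraph is hard, arXiv:2407.19270.

\bibitem{Brooks}
R.~L.~Brooks, On colouring the nodes of a network, \emph{Proc. Cambridge
Philos. Soc.} \textbf{37} (1941), 194--197.

\bibitem{CDKWY}
Y.~Chang, L.~DeBiasio, H.~A.~Kierstead, S.~Wei and J.~Yan, The
Hajnal--Szemer\'edi theorem in digraphs revisited, arXiv:2608.12207 (2026).

\bibitem{CLW}
B.-L.~Chen, K.-W.~Lih and P.-L.~Wu, Equitable coloring and the maximum degree,
\emph{European J. Combin.} \textbf{15} (1994), 443--447.

\bibitem{CDKM}
A.~Czygrinow, L.~DeBiasio, H.~A.~Kierstead and T.~Molla, An extension of the
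Hajnal--Szemer\'edi theorem to directed graphs, \emph{Combin. Probab. Comput.}
\textbf{24} (2015), 754--773.

\bibitem{HS}
A.~Hajnal and E.~Szemer\'edi, Proof of a conjecture of P.~Erd\H{o}s, in
\emph{Combinatorial Theory and its Applications II}, North-Holland, 1970,
601--623.

\bibitem{KKnearly}
H.~A.~Kierstead and A.~V.~Kostochka, Equitable versus nearly equitable coloring
and the Chen--Lih--Wu conjecture, \emph{Combinatorica} \textbf{30} (2010),
201--216.

\bibitem{KKfour}
H.~A.~Kierstead and A.~V.~Kostochka, Every $4$-colorable graph with maximum
degree $4$ has an equitable $4$-coloring, \emph{J. Graph Theory} \textbf{71}
(2012), 31--48.

\bibitem{Mohar}
B.~Mohar, Eigenvalues and colorings of digraphs, \emph{Linear Algebra Appl.}
\textbf{432} (2010), 2273--2277.

\bibitem{PA}
L.~Picasarri-Arrieta, Strengthening the directed Brooks' theorem for oriented
graphs and consequences on digraph redicolouring, \emph{J. Graph Theory}
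\textbf{106} (2024), 5--22.

\bibitem{CLWproof}
A proof of the Chen--Lih--Wu conjecture on equitable coloring, preprint,
arXiv:2612.18726 (2026).

\end{thebibliography}

\end{document}
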